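\documentclass[12pt,letterpaper]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Ext}{\mathsf{Ext}}
\DeclareMathOperator{\Hom}{\mathsf{Hom}}
\DeclareMathOperator{\cone}{\mathsf{cone}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\rk}{rk}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\bE}{\boldsymbol{E}}
\newcommand{\bI}{\boldsymbol{I}}
\newcommand{\bk}{\boldsymbol{k}}
\newcommand{\bd}{\boldsymbol{d}}
\newcommand{\bq}{\boldsymbol{q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\UU}{\mathbb{U}}
\newcommand{\eps}{\varepsilon}

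\begin{document}
\title[Semi-stable sheaves on a nodal cubic]
{An elementary description of semi-stable sheaves on a nodal cubic and of
their Fourier-Mukai images}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Burban and Kreu{\ss}ler determined the indecomposable semi-stable torsion free
sheaves of degree zero on a nodal cubic, together with their Fourier-Mukai
images. We give a short proof of their theorem which rests on Serre duality and
linear algebra. A single explicit map identifies the images, for strings and
bands at once. We assume neither the invertibility of the Fourier-Mukai functor
nor the classification theorems of Gelfand--Ponomarev and Drozd--Greuel.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

On a Weierstra{\ss} cubic, a Fourier-Mukai transform $\FF$ turns semi-stable
torsion free sheaves of degree zero into torsion sheaves. This correspondence
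goes back to Friedman, Morgan and Witten \cite{FMW} and to Teodorescu
\cite{Teodorescu}. If the cubic has a node, the torsion sheaves supported there
are the modules of finite length over $R=\bk[[x,y]]/(xy)$, which Gelfand and
Ponomarev \cite{GP} decomposed into strings and bands. Extending work of
Friedman and Morgan \cite{FM} on vector bundles, Burban and Kreu{\ss}ler
\cite[Theorem 5.1]{BK} found the sheaf which belongs to each string and each
band, and so obtained a complete list of the indecomposable semi-stable sheaves
of degree zero.

Their proof has three substantial ingredients. The spherical twists of Seidel
and Thomas \cite{ST} and a computation of $\FF\circ\FF$ show that the
correspondence is an equivalence. The classification of $R$-modules is quoted
from \cite{GP}. Finally, a presentation matrix of each Fourier-Mukai image is
written down and brought into normal form by a long sequence of row and column
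operations. Mozgovoy \cite{Mozgovoy} later described the semi-stable sheaves of
every degree by a combinatorial method, which starts from the classification of
all torsion free sheaves by Drozd and Greuel \cite{DG}. See \cite{BBDG} for a
survey of the subject. Proofs of the Gelfand--Ponomarev theorem by matrix
reduction and by linear relations can be found in \cite{BGS} and \cite{MY}.

Here we replace each of the three ingredients by a short direct argument.

In section \ref{sec:fm} we recover a semi-stable sheaf from its Fourier-Mukai
image as a universal extension. This is all we need in place of an equivalence
of categories. The statement is known \cite{FMW,Teodorescu,BK}, and such
extensions were already used by Atiyah \cite{Atiyah}.

In section \ref{sec:tf} we define the sheaves which appear in the theorem.

In section \ref{sec:tors} we deduce the required part of the
Gelfand--Ponomarev theorem from one lemma on vector spaces with two
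filtrations. The setting of this lemma is a special case of the matrix problems
of Nazarova and Roiter \cite{NR}, and is close to the nets of Haiden, Katzarkov
and Kontsevich \cite{HKK}. Its inductive step is a linear algebra version of
the passage to a Levi subgroup used by Pink, Wedhorn and Ziegler
\cite[Section 4]{PWZ}, an idea which goes back to B\'edard and Lusztig, see
\cite{Lusztig}.

The theorem is stated and proved in section \ref{sec:semistable}. The main new
point is formula \eqref{phi}, which maps the twisted sheaf directly onto its
Fourier-Mukai image. The sheaf comes from a chain or a cycle of lines. The
lines correspond to the vertices of the string or band diagram, and the nodes
to its arrows. Up to sign, the map sends the generator at a node to the source
of the corresponding arrow. No basis of global sections is chosen and no matrix
is reduced.

We work over an algebraically closed field $\bk$ of characteristic zero. We fix
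a nodal Weierstra{\ss} cubic $\bE$ with node $s$ and a smooth point
$p_{0}\in\bE$. All sheaves are coherent.

\section{The Fourier-Mukai functor}
\label{sec:fm}

The functor $\FF=T_{\bk(p_{0})}T_{\cO}T_{\bk(p_{0})}$ of \cite{BK} is given by
$$\FF(E)=\cone\bigl(\boldsymbol{R}\Gamma(E(p_{0}))\otimes\cO
\xrightarrow{\ev}E(p_{0})\bigr)\otimes\cO(p_{0}),$$
and we use nothing about it beyond this formula. The degree of a sheaf is its
Euler characteristic. Thus a torsion free sheaf of degree zero is semi-stable
if and only if $\chi(K)\le0$ for all its subsheaves $K$. Since the dualising
sheaf of $\bE$ is trivial, Serre duality \cite[III.7]{Hartshorne} reads
$\Ext^{i}(G,\cO)\cong H^{1-i}(G)^{\ast}$ for every sheaf $G$.

Let $T$ be a torsion sheaf and $H$ a vector space of finite dimension.
Extensions $0\to H\otimes\cO\to G\to T\to0$ are classified by their connecting
maps $\delta:H^{\ast}\to\Ext^{1}(T,\cO)$. Those with bijective $\delta$
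therefore all have the same middle term up to isomorphism. We denote it by
$\UU(T)$. Clearly $\UU(T\oplus T')\cong\UU(T)\oplus\UU(T')$.

\begin{proposition}\label{recover}
Let $E$ be a semi-stable torsion free sheaf of degree zero and rank $r$. Then
$\FF(E)$ is a torsion sheaf of length $r$, there is an exact sequence
$$0\longrightarrow H^{0}(E(p_{0}))\otimes\cO\xrightarrow{\ \ev\ }E(p_{0})
\longrightarrow\FF(E)\longrightarrow0,$$
and $E(p_{0})\cong\UU(\FF(E))$. In particular, $\FF(E)$ determines $E$ up to
isomorphism, and $\FF(E)$ is indecomposable if $E$ is.
\end{proposition}

\begin{proof}
Put $G=E(p_{0})$. Then $\chi(G)=r$, and $\chi(K)\le\rk K$ for all $K\subset G$.
The image of a non-zero map $G\to\cO$ would have $\chi\le0$, so its kernel
would have rank $r-1$ and $\chi\ge r$. Hence $\Hom(G,\cO)=0$, which gives
$h^{1}(G)=0$ and $h^{0}(G)=r$.

Write the image of $\ev$ as $I=\cO^{a}\oplus I'$ with $a$ maximal. As $I'$ is
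globally generated, a non-zero map $I'\to\cO$ would be non-zero on global
sections and would split off another copy of $\cO$. So $h^{1}(I')=0$ by
duality, and
$$r=h^{0}(I)=a+\chi(I')\le a+\rk I'=\rk I.$$
Thus $\ev$ is injective, and its cokernel $T$ is a torsion sheaf of length
$\chi(G)=r$. It follows that $\FF(E)\cong T(p_{0})\cong T$. The connecting map
$\delta$ of the resulting sequence is injective because $\Hom(G,\cO)=0$. It is
bijective because $\dim\Ext^{1}(T,\cO)=h^{0}(T)=r$.
\end{proof}

\section{Torsion free sheaves}
\label{sec:tf}

We keep the conventions of \cite[Section 3]{BK}, on which the signs in the
theorem depend.

\subsection{Chains and cycles of lines}
Choose the normalisation $\mathbb{P}^{1}\to\bE$ so that $(1:0)$ and $(0:1)$ map
to $s$, and $(1:-1)$ maps to $p_{0}$. The charts $(x:1)$ and $(1:y)$ identify
the completed local ring at $s$ with $R=\bk[[x,y]]/(xy)$.

Let $D_{1},\dots,D_{n}$ be copies of this $\mathbb{P}^{1}$, and label the points
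$(1:0)$ and $(0:1)$ of $D_{\nu}$ by $s_{\nu-1}$ and $s_{\nu}$. Gluing points
with the same label gives the chain $\bI_{n}$. Gluing in addition $s_{0}$ to
$s_{n}$ gives the cycle $\bE_{n}$. We obtain a finite map
$p_{n}:\bI_{n}\to\bE$ and a cyclic \'etale cover $\pi_{n}:\bE_{n}\to\bE$.

Let $\bd\in\mathbb{Z}^{n}$ and let $J$ be an invertible $m\times m$ matrix. The
vector bundle $\cL(\bd,J)$ on $\bE_{n}$ is glued from the bundles
$\cO(d_{\nu})^{m}$ on the $D_{\nu}$ as follows. Sections $f_{\nu}$ of these
bundles, written as columns of homogeneous functions, match if there are
$c_{0},\dots,c_{n}\in\bk^{m}$ with
\begin{equation}\label{gluing}
f_{\nu}(1,0)=c_{\nu-1},\quad f_{\nu}(0,1)=c_{\nu}\quad(1\le\nu\le n),
\qquad c_{n}=Jc_{0}.
\end{equation}
With $m=1$ and without the last condition, this defines the line bundle
$\cL(\bd)$ on $\bI_{n}$. The section $x+y$ shows that
$\cO(p_{0})\cong\cL((1),1)$, so twisting by the pull-back of $\cO(p_{0})$ adds
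$1$ to each $d_{\nu}$.

The endomorphisms of $\cL(\bd,J)$ are the constant matrices which commute with
$J$. Hence $\cL(\bd,J)$ is indecomposable if $J$ is a Jordan block
$J_{m}(\lambda)$.

\subsection{Direct images}
Atiyah's bundles $\cF_{m}$ are defined by $\cF_{1}=\cO$ and non-split
extensions $0\to\cO\to\cF_{m+1}\to\cF_{m}\to0$. For $\lambda\in\bk^{\times}$
put
$$\cB(\bd,m,\lambda)=\pi_{n\ast}\cL(\bd,\lambda)\otimes\cF_{m},
\qquad\cS(\bd)=p_{n\ast}\cL(\bd).$$
The first sheaf is locally free of rank $mn$. The second is torsion free of
rank $n$. It is not locally free, as its fibre at $s$ has dimension $n+1$.

\begin{lemma}\label{jordan}
We have $\cF_{m}\cong\cL((0),J_{m}(1))$ and
$$\cB(\bd,m,\lambda)\cong\pi_{n\ast}\cL(\bd,J_{m}(\lambda)).$$
\end{lemma}

\begin{proof}
The bundles $G_{m}=\cL((0),J_{m}(1))$ satisfy $h^{0}(G_{m})=1$. Hence
$\Ext^{1}(G_{m},\cO)\cong\bk$, and the natural sequences
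$0\to\cO\to G_{m+1}\to G_{m}\to0$ do not split. So $G_{m}\cong\cF_{m}$ by
induction. The substitution $f_{\nu}\mapsto J_{m}(1)^{\nu-1}f_{\nu}$ now
identifies $\cL(\bd,\lambda)\otimes\pi_{n}^{\ast}\cF_{m}$ with
$\cL(\bd,\lambda J_{m}(1)^{n})$. In characteristic zero,
$\lambda J_{m}(1)^{n}$ is similar to $J_{m}(\lambda)$, and the projection
formula completes the proof.
\end{proof}

\begin{lemma}\label{smooth}
If $p\in\bE$ is a smooth point, then $E=\cO(p-p_{0})\otimes\cF_{m}$ is
semi-stable of degree zero and $\FF(E)\cong\cO_{p}/\mathfrak{m}_{p}^{m}$.
\end{lemma}

\begin{proof}
The sheaf $E(p_{0})$ is an iterated extension of copies of $\cO(p)$. So $E$ is
semi-stable of degree zero and, because $H^{1}(\cO(p))=0$, the map $\ev$ is an
isomorphism away from $p$. By lemma \ref{jordan}, $E$ is indecomposable. By
proposition \ref{recover}, $\FF(E)$ is then an indecomposable module of length
$m$ over the discrete valuation ring $\cO_{p}$.
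\end{proof}

\section{Torsion sheaves}
\label{sec:tors}

We identify torsion sheaves supported at $s$ with $R$-modules of finite length.
A \emph{row} in a module is an $m$-tuple of its elements. Rows are multiplied
from the right by matrices and by columns.

\subsection{Bands and strings}
Reading the columns of the matrices in \cite[Section 4]{BK} as relations gives
the following definitions. For $\bq=(n_{1},m_{1})\dots(n_{N},m_{N})$, the band
$\mathcal{M}(\bq,m,\lambda)$ is generated by rows $t_{1},\dots,t_{N}$ with the
relations
$$x^{n_{k}}t_{k}+y^{m_{k-1}}t_{k-1}=0\qquad(1\le k\le N),$$
where $m_{0}=m_{N}$ and $t_{0}=t_{N}J_{m}(\lambda)$.

For $\bq=b_{0}(a_{1},b_{1})\dots(a_{N},b_{N})a_{N+1}$, the string
$\mathcal{N}(\bq)$ is generated by elements $t_{0},\dots,t_{N+1}$ with the
relations
$$xt_{0}=yt_{N+1}=0,\qquad
x^{a_{k}}t_{k}+y^{b_{k-1}}t_{k-1}=0\quad(1\le k\le N+1).$$
An initial segment $0(0,b)$ of $\bq$ can be shortened to $b$, and a final
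segment $(a,0)0$ to $a$. This only removes the redundant generator
$t_{0}=-t_{1}$ or $t_{N+1}=-t_{N}$.

\subsection{Diagrams}
It is easier to work with bases than with presentations.

\begin{definition}\label{diagram}
A \emph{diagram} is a sequence $\eps_{0},\dots,\eps_{n}\in\{0,1\}$ of one of
two kinds.
\begin{itemize}
\item A \emph{string diagram} has $\eps_{0}=1$ and $\eps_{n}=0$. Here we put
  $m=1$.
\item A \emph{band diagram} has $\eps_{0}=\eps_{n}=0$ and $\eps_{1}=1$. It
  comes with a Jordan block $J=J_{m}(\lambda)$, where $\lambda\ne0$.
\end{itemize}
Its \emph{degree vector} $\bd$ has the entries
$d_{\nu}=\eps_{\nu}-\eps_{\nu-1}$. Its \emph{module} is the vector space of
dimension $mn$ with a basis consisting of rows $v_{1},\dots,v_{n}$, on which
$R$ acts by
\begin{equation}\label{action}
xv_{\nu+1}=-\eps_{\nu}v_{\nu},\qquad
yv_{\nu}=-(1-\eps_{\nu})v_{\nu+1}\qquad(0\le\nu\le n).
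\end{equation}
Here $v_{0}=v_{n+1}=0$ for a string, while $v_{0}=v_{n}J$ and
$v_{n+1}=v_{1}J^{-1}$ for a band.
\end{definition}

\begin{example}
The diagram $1,1,0,0,1,0$ has $\bd=(0,-1,0,1,-1)$ and the module
$$v_{1}\xleftarrow{\,-x\,}v_{2}\xrightarrow{\,-y\,}v_{3}
\xrightarrow{\,-y\,}v_{4}\xleftarrow{\,-x\,}v_{5}.$$
\end{example}

\subsection{Splitting two filtrations}
A \emph{system} consists of finitely many vector spaces of finite dimension,
each with two finite increasing filtrations $(A_{i})$ and $(B_{j})$ running
from zero to the whole space, and of some isomorphisms called \emph{links}. A
link goes from a factor $A_{i}/A_{i-1}$ of one space to a factor
$B_{j}/B_{j-1}$ of the same or another space. Each $A$-factor is the source of
at most one link, and each $B$-factor is the target of at most one link.

A \emph{splitting} of a system is a decomposition of each space into a direct
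sum of non-zero subspaces, called \emph{blocks}, with two properties. All
$A_{i}$ and $B_{j}$ are sums of blocks, so that every factor inherits a
decomposition. Every link maps the summands of its source onto the summands of
its target.

\begin{lemma}\label{splitting}
Every system has a splitting.
\end{lemma}

\begin{proof}
For each space $W$ of the system put $P_{i}=A_{i}/A_{i-1}$,
$Q_{j}=B_{j}/B_{j-1}$ and
$$C_{ij}=(A_{i}\cap B_{j})/(A_{i-1}\cap B_{j}+A_{i}\cap B_{j-1}).$$
The images $P_{ij}\subset P_{i}$ and $Q_{ij}\subset Q_{j}$ of the spaces
$A_{i}\cap B_{j}$ filter $P_{i}$ and $Q_{j}$, with factors
\begin{equation}\label{cells}
P_{ij}/P_{i,j-1}\cong C_{ij}\cong Q_{ij}/Q_{i-1,j}.
\end{equation}
We form a new system with one space for each link, obtained by identifying the
source of the link with its target. The first filtration of this space comes
from the source and the second from the target. The new links are the
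isomorphisms \eqref{cells}, for all $W,i,j$ such that both $P_{i}$ and $Q_{j}$
occur in old links.

We argue by induction on $\sum_{W}(\dim W)^{2}$. Suppose that, in every space,
each filtration has at most one non-zero factor. Then the non-zero spaces
themselves serve as blocks. Otherwise the sum is smaller for the new system,
which therefore has a splitting.

This splitting decomposes all $P_{i}$ and $Q_{j}$ which occur in links,
compatibly with their filtrations and with the old links. If both $P_{i}$ and
$Q_{j}$ occur, they induce the same decomposition of $C_{ij}$. If neither
occurs, decompose $C_{ij}$ arbitrarily. Decompose the remaining $P_{i}$ and
$Q_{j}$ by lifting the summands of the $C_{ij}$ in any way. We now have linear
sections $\alpha_{ij}:C_{ij}\to P_{ij}$ and $\beta_{ij}:C_{ij}\to Q_{ij}$ of
the projections such that the summands of $P_{i}$ and $Q_{j}$ are precisely the
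images of the summands of the $C_{ij}$.

For subspaces $K,K'$ of a vector space $Z$, the natural map from $Z$ to
$Z/K\times_{Z/(K+K')}Z/K'$ is surjective. Hence $A_{i}\cap B_{j}$ maps onto
$P_{ij}\times_{C_{ij}}Q_{ij}$, and $\alpha_{ij}$ and $\beta_{ij}$ have a common
lift $\gamma_{ij}:C_{ij}\to A_{i}\cap B_{j}$. Take as blocks of $W$ the images
under the $\gamma_{ij}$ of the summands of the $C_{ij}$. The blocks with first
index $i$ project isomorphically onto the summands of $P_{i}$, so $A_{i}$ is
the direct sum of the blocks with first index at most $i$. The same holds for
$B_{j}$ and the second index. The induced decompositions of $P_{i}$ and $Q_{j}$
are the ones chosen above, so the links respect them.
\end{proof}

\begin{proposition}[Gelfand--Ponomarev]\label{modules}
Every indecomposable $R$-module $V$ of finite length is isomorphic to the
module of a string diagram, or of a band diagram whose degree vector is
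non-periodic, that is, not a repetition of a shorter vector.
\end{proposition}

\begin{proof}
Apply lemma \ref{splitting} to the single space $V$ with the filtrations
$$0\subset xV\subset\ker y\subset V,\qquad
0\subset yV\subset\ker x\subset V$$
and the links $x^{-1}:xV\to V/\ker x$ and $y:V/\ker y\to yV$. Then each of $x$
and $y$ kills some of the blocks and maps the others isomorphically onto
distinct blocks. Say that a block $U'$ \emph{follows} a block $U$ if $xU'=U$ or
$yU=U'$. In the first case $yU=0$ and in the second $xU'=0$. Hence every block
has at most one successor and at most one predecessor. As $V$ is
indecomposable, the blocks form a single chain or a single cycle
$U_{1},\dots,U_{n}$.

Put $\eps_{\nu}=1$ if $xU_{\nu+1}=U_{\nu}$, and $\eps_{\nu}=0$ if
$yU_{\nu}=U_{\nu+1}$. Through \eqref{action}, a basis $v_{1}$ of $U_{1}$
determines bases $v_{2},v_{3},\dots$ of the following blocks. In the case of a
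chain we have $xU_{1}=yU_{n}=0$. So $V$ is a direct sum of $\dim U_{1}$ copies
of the module of a string diagram, and $\dim U_{1}=1$.

In the case of a cycle, let $n'$ be the least period of the cyclic sequence
$(\eps_{\nu})$. Replacing $U_{\nu}$ by $U_{\nu}\oplus U_{\nu+n'}\oplus\cdots$,
we may assume that $n'=n$. Then $\bd$ is non-periodic, because its sum over any
period is zero, so that a period of $\bd$ is one of $(\eps_{\nu})$. Since $x$
and $y$ are nilpotent, both values of $\eps_{\nu}$ occur, and we can number the
blocks so that $\eps_{0}=\eps_{n}=0$ and $\eps_{1}=1$. Going once round the
cycle gives a second basis $v_{n+1}=v_{1}J^{-1}$ of $U_{1}$. Choose $v_{1}$ so
that $J$ is in Jordan normal form. Each Jordan block gives a direct summand of
$V$, so there is only one.
\end{proof}

\section{Semi-stable sheaves of degree zero}
\label{sec:semistable}

We write $0^{a}$ for a sequence of $a$ zeros.

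\begin{theorem}[Burban--Kreu{\ss}ler]\label{description}
Let $E$ be an indecomposable semi-stable torsion free sheaf of degree zero on
$\bE$. Assume that $E$ is not isomorphic to $\cL\otimes\cF_{m}$ for any line
bundle $\cL$ and any $m$. Then $\FF(E)$ is a torsion sheaf supported at $s$,
and the following holds.
\begin{itemize}
\item[(a)] If $E$ is locally free, then $E\cong\cB(\bd,m,\lambda)$ for a
  non-periodic vector
  $$\bd=(1,0^{n_{1}-1},-1,0^{m_{1}-1},\dots,1,0^{n_{N}-1},-1,0^{m_{N}-1})$$
  of length $n\ge2$, where $N,n_{k},m_{k}\ge1$. Moreover,
  $$\FF(E)_{s}\cong\mathcal{M}(\bq,m,(-1)^{n+N}\lambda),\qquad
  \bq=(n_{1},m_{1})\dots(n_{N},m_{N}).$$
\item[(b)] If $E$ is not locally free, then $E\cong\cS(\bd)$ for a vector
  $$\bd=(0^{n_{1}},-1,0^{m_{1}},1,0^{n_{2}},-1,\dots,1,0^{n_{N}},-1,0^{m_{N}}),$$
  where $N\ge1$ and $n_{k},m_{k}\ge0$. Moreover,
  $\FF(E)_{s}\cong\mathcal{N}(\bq)$ with
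  $$\bq=0(n_{1},m_{1}+1)(n_{2}+1,m_{2}+1)\dots(n_{N}+1,m_{N})0.$$
  For $N=1$ this means $\bq=0(n_{1},m_{1})0$. If $n_{1}=0$ or $m_{N}=0$, the
  sequence $\bq$ can be shortened as in section \ref{sec:tors}.
\end{itemize}
\end{theorem}

The vectors displayed in (a) and (b) are exactly the degree vectors of band
diagrams and of string diagrams. Accordingly, we call $\cB(\bd,m,\lambda)$,
respectively $\cS(\bd)$, the \emph{sheaf} of the diagram.

\begin{proposition}\label{image}
Let $E$ be the sheaf and $V$ the module of a diagram. Then $E$ is semi-stable
of degree zero and $\FF(E)\cong V$.
\end{proposition}

\begin{proof}
By lemma \ref{jordan}, $E$ is $p_{n\ast}\cL(\bd)$ or $\pi_{n\ast}\cL(\bd,J)$.
In both cases $\sum(d_{\nu}+1)=n+\eps_{n}-\eps_{0}$ is the number of nodes of
the covering curve, so $\chi(E)=0$. A global section vanishes on the components
with $d_{\nu}=-1$ and is constant on those with $d_{\nu}=0$. Every $s_{\nu}$
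lies on a component of the first kind or is joined to one by components of the
second kind. Hence all $c_{\nu}$ in \eqref{gluing} are zero, and so are all
$f_{\nu}$, as $d_{\nu}\le1$. Thus $H^{0}(E)=0$. It follows that $\chi(K)\le0$
for all $K\subset E$, so $E$ is semi-stable.

Put $G=E(p_{0})$. By proposition \ref{recover}, $\FF(E)$ is the quotient of $G$
by the subsheaf generated by its global sections, and its length is
$mn=\dim V$. It therefore suffices to find a surjection of $R$-modules
$\varphi:\widehat{G}_{s}\to V$ which kills the germs of all global sections.
Indeed, this gives a surjection $\FF(E)\to V$ of sheaves of equal length.

The completed stalk $\widehat{G}_{s}$ is the direct sum of the completed stalks
at the points over $s$. The standard trivialisations at $s_{0},\dots,s_{n}$
give rows of generators $e_{0},\dots,e_{n}$. The defining relations are
$xe_{0}=ye_{n}=0$ for a string, and $e_{0}=e_{n}J$ for a band. Define
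\begin{equation}\label{phi}
\varphi(e_{\nu})=
\begin{cases}
v_{\nu+1}&\text{if }\eps_{\nu}=1,\\
-v_{\nu}&\text{if }\eps_{\nu}=0.
\end{cases}
\end{equation}
This respects the relations, because $xv_{1}=yv_{n}=0$ for a string and
$v_{0}=v_{n}J$ for a band. It is surjective, because $-v_{\nu}$ is
$\varphi(e_{\nu})$ or $\varphi(xe_{\nu})$.

A global section of $G$ is given by forms $f_{\nu}$ of degree $d_{\nu}+1$ which
satisfy \eqref{gluing}. Its germ is
$\sum'e_{\nu}c_{\nu}+\sum_{\nu=1}^{n}\rho_{\nu}$, where
$$\rho_{\nu}=e_{\nu-1}\bigl(f_{\nu}(1,y)-c_{\nu-1}\bigr)
+e_{\nu}\bigl(f_{\nu}(x,1)-c_{\nu}\bigr).$$
The sum $\sum'$ runs over $0\le\nu\le n$ for a string and over $1\le\nu\le n$
for a band. Fix $\nu$ and write $a=c_{\nu-1}$, $c=c_{\nu}$. According as
$d_{\nu}$ is $-1$, $0$ or $1$, the form $f_{\nu}$ is the constant $a=c$, or
$ax+cy$, or $ax^{2}+bxy+cy^{2}$ for some $b\in\bk^{m}$. From \eqref{action} and
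\eqref{phi} we obtain:
$$\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|cc|c}
\eps_{\nu-1},\eps_{\nu}&\rho_{\nu}&\varphi(e_{\nu-1})&\varphi(e_{\nu})&
\varphi(\rho_{\nu})\\ \hline
1,0&0&v_{\nu}&-v_{\nu}&0\\
1,1&e_{\nu-1}cy+e_{\nu}ax&v_{\nu}&v_{\nu+1}&-v_{\nu}a\\
0,0&e_{\nu-1}cy+e_{\nu}ax&-v_{\nu-1}&-v_{\nu}&v_{\nu}c\\
0,1&e_{\nu-1}(by+cy^{2})+e_{\nu}(bx+ax^{2})&-v_{\nu-1}&v_{\nu+1}&0
\end{array}$$
In the last line $xv_{\nu}=yv_{\nu}=0$, and the two terms $\pm v_{\nu}b$
cancel. In all four cases
$$\varphi(\rho_{\nu})
=(1-\eps_{\nu})v_{\nu}c_{\nu}-\eps_{\nu-1}v_{\nu}c_{\nu-1},$$
whereas
$$\varphi(e_{\nu}c_{\nu})
=\eps_{\nu}v_{\nu+1}c_{\nu}-(1-\eps_{\nu})v_{\nu}c_{\nu}.$$
The sum of these two expressions over $1\le\nu\le n$ telescopes to
$-\eps_{0}v_{1}c_{0}$, since $\eps_{n}=0$. For a band this is zero. For a
string it cancels the remaining term $\varphi(e_{0}c_{0})=v_{1}c_{0}$. So
$\varphi$ kills the germ.
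\end{proof}

\begin{proof}[Proof of Theorem \ref{description}]
By proposition \ref{recover}, $\FF(E)$ is an indecomposable torsion sheaf which
determines $E$. Its support is one point. By lemma \ref{smooth} and our
assumption on $E$, this point is $s$. By proposition \ref{modules}, $\FF(E)$ is
the module $V$ of a diagram, with non-periodic $\bd$ in the band case. By
proposition \ref{image}, $E$ is the sheaf of this diagram. It is locally free
exactly in the band case.

It remains to present $V$ by generators and relations. Let $t_{1},\dots,t_{N}$
be the rows $v_{\nu}$ with $d_{\nu}=-1$, in their natural order. By
\eqref{action}, every $v_{\nu}$ is obtained from one of them by applying a
power of $-x$ or of $-y$. The rows with $d_{\nu}=1$ are obtained in both ways.

\smallskip\noindent
\emph{The case $\cB(\bd,m,\lambda)$.} With $m_{0}=m_{N}$ and $t_{0}=t_{N}J$, we
get the relations $(-x)^{n_{k}}t_{k}=(-y)^{m_{k-1}}t_{k-1}$ for $1\le k\le N$,
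that is,
$$x^{n_{k}}t_{k}+\sigma_{k}y^{m_{k-1}}t_{k-1}=0,\qquad
\sigma_{k}=(-1)^{n_{k}+m_{k-1}+1}.$$
They imply $x^{n_{k}+1}t_{k}=y^{m_{k}+1}t_{k}=0$. So the module which they
define has dimension at most $m\sum(n_{k}+m_{k})=mn$, and is therefore $V$.
Replacing $t_{k}$ by $\sigma_{2}\cdots\sigma_{k}t_{k}$ for $k\ge2$ moves all
signs into the first relation, where $J$ is multiplied by
$\sigma_{1}\cdots\sigma_{N}=(-1)^{n+N}$. As $\pm J_{m}(\lambda)$ is similar to
$J_{m}(\pm\lambda)$, this proves (a).

\smallskip\noindent
\emph{The case $\cS(\bd)$.} Write the sequence in (b) as
$\bq=0(a_{1},b_{1})\dots(a_{N},b_{N})0$. We get the relations
$$x^{a_{1}+1}t_{1}=y^{b_{N}+1}t_{N}=0,\qquad
x^{a_{k}}t_{k}\pm y^{b_{k-1}}t_{k-1}=0\quad(2\le k\le N).$$
As before, they define a module of dimension at most $1+\sum(a_{k}+b_{k})=n$,
which is therefore $V$. This time, rescaling the $t_{k}$ removes all signs. The
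result is the presentation of $\mathcal{N}(\bq)$, with the generators
$t_{0}=-x^{a_{1}}t_{1}$ and $t_{N+1}=-y^{b_{N}}t_{N}$ eliminated.
\end{proof}

The converse is also part of the results of \cite{BK}. For it we use the
Krull--Schmidt theorem \cite{AtiyahKS}: on a projective scheme over $\bk$, the
indecomposable summands of a coherent sheaf are unique up to isomorphism and
order.

\begin{proposition}
Every sheaf listed in theorem \ref{description} is semi-stable of degree zero
and indecomposable.
\end{proposition}

\begin{proof}
By proposition \ref{image}, only indecomposability remains. The bundle
$\pi_{n}^{\ast}\cB(\bd,m,\lambda)$ is the direct sum of the $n$ Galois
conjugates of $\cL(\bd,J_{m}(\lambda))$. These are indecomposable, and pairwise
non-isomorphic because $\bd$ is non-periodic. The pull-back of a non-zero
summand of $\cB(\bd,m,\lambda)$ has one of them as a summand. Being Galois
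invariant, it has all of them, and so its rank is $mn$.

The dimension of the fibre of $\cS(\bd)$ at $s$ exceeds the rank by one. So a
non-trivial decomposition would contain a locally free summand $E'\ne0$. For
$\cL\in\Pic^{0}(\bE)\cong\bk^{\times}$ the bundle $p_{n}^{\ast}\cL$ is trivial,
hence $\cS(\bd)\otimes\cL\cong\cS(\bd)$. Thus all $E'\otimes\cL$ would be
summands of $\cS(\bd)$. Their determinants take infinitely many values, which
contradicts the Krull--Schmidt theorem.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AtiyahKS} M.~F.~Atiyah, \emph{On the Krull--Schmidt theorem with
application to sheaves}, Bull. Soc. Math. France \textbf{84} (1956), 307--317.

\bibitem{Atiyah} M.~F.~Atiyah, \emph{Vector bundles over an elliptic curve},
Proc. London Math. Soc. (3) \textbf{7} (1957), 414--452.

\bibitem{BBDG} L.~Bodnarchuk, I.~Burban, Yu.~Drozd, G.-M.~Greuel, \emph{Vector
bundles and torsion free sheaves on degenerations of elliptic curves},
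arXiv:math/0603261.

\bibitem{BGS} V.~M.~Bondarenko, T.~G.~Gerasimova, V.~V.~Sergeichuk,
\emph{Pairs of mutually annihilating operators}, arXiv:0812.2155.

\bibitem{BK} I.~Burban, B.~Kreu{\ss}ler, \emph{Fourier-Mukai transforms and
semi-stable sheaves on nodal Weierstra{\ss} cubics}, J. Reine Angew. Math.
\textbf{584} (2005), 45--82; arXiv:math/0401437.

\bibitem{DG} Yu.~Drozd, G.-M.~Greuel, \emph{Tame and wild projective curves and
classification of vector bundles}, J. Algebra \textbf{246} (2001), 1--54.

\bibitem{FM} R.~Friedman, J.~W.~Morgan, \emph{Holomorphic principal bundles
over elliptic curves III: singular curves and fibrations}, arXiv:math/0108104.

\bibitem{FMW} R.~Friedman, J.~W.~Morgan, E.~Witten, \emph{Vector bundles over
elliptic fibrations}, J. Algebraic Geom. \textbf{8} (1999), 279--401.

\bibitem{GP} I.~M.~Gelfand, V.~A.~Ponomarev, \emph{Indecomposable
representations of the Lorentz group}, Russian Math. Surveys \textbf{23}
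(1968), no.~2, 1--58.

\bibitem{HKK} F.~Haiden, L.~Katzarkov, M.~Kontsevich, \emph{Flat surfaces and
stability structures}, Publ. Math. IH\'ES \textbf{126} (2017), 247--318.

\bibitem{Hartshorne} R.~Hartshorne, \emph{Algebraic Geometry}, Graduate Texts
in Mathematics 52, Springer, 1977.

\bibitem{Lusztig} G.~Lusztig, \emph{Parabolic character sheaves I}, Mosc. Math.
J. \textbf{4} (2004), 153--179.

\bibitem{Mozgovoy} S.~Mozgovoy, \emph{Classification of semistable sheaves on a
rational curve with one node}, arXiv:math/0410190.

\bibitem{MY} J.~Muller, C.-F.~Yu, \emph{Twisted Gelfand-Ponomarev modules},
arXiv:2603.12116.

\bibitem{NR} L.~A.~Nazarova, A.~V.~Roiter, \emph{A problem of I.~M.~Gel'fand},
Funct. Anal. Appl. \textbf{7} (1973), no.~4.

\bibitem{PWZ} R.~Pink, T.~Wedhorn, P.~Ziegler, \emph{Algebraic zip data}, Doc.
Math. \textbf{16} (2011), 253--300; arXiv:1010.0811.

\bibitem{ST} P.~Seidel, R.~Thomas, \emph{Braid group actions on derived
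categories of coherent sheaves}, Duke Math. J. \textbf{108} (2001), 37--108.

\bibitem{Teodorescu} T.~Teodorescu, \emph{Semistable torsion-free sheaves over
curves of arithmetic genus one}, Ph.D. thesis, Columbia University, 1999.

\end{thebibliography}

\end{document}
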